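\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal L}
\numberwithin{equation}{section}

\begin{document}

\title[The order of the variance of divisor sums]{The order of the variance of sums of \\ divisor functions in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variance of sums of $d_k(n)$ over intervals of length $H$ near $X$ is expected to have order $H(\log X)^{k^2-1}$ for $1\le H\le X^{1-\frac1k-\varepsilon}$. For $k=3$ and $k=4$ we prove the lower bound unconditionally in this entire range. For every larger $k$ we prove it in two ranges, one of which passes the transition at $H=X^{1-\frac1{k-1}}$ by a power of $X$. The Riemann hypothesis gives a matching upper bound.
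\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d_k(n)$ be the $n$th Dirichlet coefficient of $\zeta^k(s)$, and put
\[
\Delta_k(x)=\sum_{n\le x}d_k(n)-\operatorname{Res}_{s=1}\Big(\zeta^k(s)\frac{x^s}{s}\Big).
\]
We are concerned with the variance
\[
V_k(X,H)=\frac1X\int_X^{2X}\big(\Delta_k(x+H)-\Delta_k(x)\big)^2\,dx,
\]
and with its variant $V_k^*(X,H)$, in which $x+H$ is replaced by $x+Hx/X$. The length of the interval is best measured by
\[
c=\frac{\log X}{\log (X/H)},
\]
which runs from $1$ to $k$ as $H$ runs from $1$ to $X^{1-\frac1k}$. Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR} conjecture that for fixed $c\in(1,k)$ the variance is asymptotic to a positive multiple of $H(\log X)^{k^2-1}$. Their formula for the constant changes whenever $c$ passes an integer.

The case $k=2$ is understood through the work of Jutila \cite{Jutila} and Ivi\'c \cite{Ivic}. For $k\ge3$, Lester \cite{Lester} obtained an asymptotic formula in the range $k-1<c<k$ on the Lindel\"of hypothesis, and unconditionally in part of that range when $k=3$. There the functional equation leads to a sum whose mean square comes from its diagonal terms, and this ceases to be true at $c=k-1$. Lester states the expectation that
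\begin{equation}\label{expect}
V_k^*(X,H)\asymp H(\log X)^{k^2-1}
\end{equation}
for all $X^{\varepsilon}\le H\le X^{1-\frac1k-\varepsilon}$.

Little is known about this for $c<k-1$. On the Riemann hypothesis, the argument of Milinovich and Turnage-Butterbaugh \cite{MT} gives an upper bound that is too large by one logarithm (see \cite[(1.2)]{Lester}). Lower bounds for small $H$ were found by Coppola \cite{Coppola}. For $k=3$ he obtains $H(\log X)^4$ when $H\le X^{\frac13-\varepsilon}$, against the expected $H(\log X)^8$. More has been proved for arithmetic progressions, by Harper and Soundararajan \cite{HS} and by Rodgers and Soundararajan \cite{RS}. Both papers use an average over the modulus, which is not available for short intervals.

Our main result is the lower bound in \eqref{expect} for $k=3$ and $k=4$, with no hypothesis and in the whole range. In all the theorems $\varepsilon>0$ is fixed, $X$ is large, and the implied constants depend on $k$ and $\varepsilon$.

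\begin{theorem}\label{thm34}
Let $k=3$ or $k=4$, and let $1\le H\le X^{1-\frac1k-\varepsilon}$. Then
\begin{equation}\label{lower}
V_k(X,H),\ V_k^*(X,H)\gg H(\log X)^{k^2-1}.
\end{equation}
\end{theorem}

For larger $k$ we reach past the transition by a fixed amount, and we cover a corresponding range of small $H$.

\begin{theorem}\label{thmk}
Let $k\ge5$ and $\eta_k=\min(\frac12,\frac3{k-2})$. Then \eqref{lower} holds whenever
\[
1\le c\le 1+\eta_k-\varepsilon\qquad\text{or}\qquad k-1-\eta_k+\varepsilon\le c\le k-\varepsilon .
\]
On the Lindel\"of hypothesis for Dirichlet $L$-functions one may take $\eta_k=\frac12$ for every $k$.
\end{theorem}

Known bounds for shifted moments of $\zeta(s)$ remove the extra logarithm from the upper bound, and so we have the following.

\begin{theorem}\label{thmRH}
Assume the Riemann hypothesis. In the ranges of Theorems \ref{thm34} and \ref{thmk},
\[
V_k(X,H)\asymp V_k^*(X,H)\asymp H(\log X)^{k^2-1}.
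\]
In particular \eqref{expect} is true for $k=3$ and $k=4$.
\end{theorem}

\noindent\textbf{Remark.} We do not obtain the constant conjectured in \cite{KRRR}, and for $k\ge5$ the middle values of $c$ remain open. The upper bound in Theorem \ref{thmRH} is a short deduction from \cite{NSW} or \cite{Curran}, and related mean square bounds appear in \cite{DKM}. Our contribution is the lower bounds. Pintz \cite{Pintz} reports that a proof of the Riemann hypothesis has been announced. We do not use it, and we know of no earlier proof of Theorem \ref{thm34} under that hypothesis.

\medskip

We bound the variance from below by finding many nearly orthogonal oscillations in $\Delta_k(x)$. The Voronoi formula displays the oscillations $e(k(nx)^{1/k})$. We also use $e(j(rx)^{1/j})$, with $r$ rational and $j=1$, $j=k-1$ or $(j,k)=(2,4)$. Their amplitudes are twisted means of $\zeta^{k-j}\overline{\zeta}{}^{\,j}$ on the critical line, and we show that their squares add up to the full power of the logarithm.

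The hardest case is $k=4$. With $T\asymp X/H$, it requires means of $\zeta^3\overline\zeta$ twisted to a length slightly beyond $T^{5/8}$, and of $|\zeta|^4$ twisted on one side to length $T^{3/8}$. The asymptotic formula of Bettin, Bui, Li and Radziwi{\l}{\l} \cite{BBLR} allows length $T^{1/4}$ on each side. We reduce both means to one exponential sum in five variables, and we write the main terms as integrals of a non-negative function.

Comparing a power of $\zeta(s)$ with Dirichlet polynomials, possibly multiplied by the factor from the functional equation, is an idea used for moments by Conrey and Ghosh \cite{CG} and Soundararajan \cite{Sound}. Lower bounds beyond the diagonal range are obtained in a similar spirit in \cite{GGOS} and \cite{HS}. Our exponential sum is estimated with the bounds of Deshouillers and Iwaniec \cite{DI}. It is related to the shifted convolution of $d_3$ with $d_2$ studied by Topacogullari \cite{Top}.

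\section{Main propositions}

Throughout, $k\ge3$ is fixed, $T$ is large, $s=\frac12+it$, $e(x)=e^{2\pi ix}$ and
\[
\LL=\log T,\qquad \ell(x)=\frac{\log x}{\log T}.
\]
A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. The letter $\epsilon$, as opposed to $\varepsilon$, denotes an arbitrarily small exponent that may change from line to line. Define $\chi(s)$ by $\zeta(s)=\chi(s)\zeta(1-s)$. Fix a non-zero smooth function $\Phi\ge0$ supported in $[1,1+\frac1{10k}]$. For $0\le j\le k$ and $r>0$ put
\[
I_j(r)=\frac1{2\pi T}\int_{\mathbb R}\zeta^k(s)\chi(s)^{-j}r^{-it}\,\Phi\Big(\frac t{2\pi T}\Big)\,dt .
\]
Let $\mathcal R(\rho)$ be the set of reduced fractions $b/u\in[\rho,\frac32\rho]$ with $bu\le T$, and let
\[
\mathcal N_j(\rho)=\sum_{r\in\mathcal R(\rho)}|I_j(r)|^2 .
\]
The functional equation gives $\overline{I_j(r)}=I_{k-j}(1/r)$, so that
\begin{equation}\label{symm}
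\mathcal N_j(\rho)=\mathcal N_{k-j}\Big(\frac2{3\rho}\Big).
\end{equation}
In Section 3 we bound the variance from below in terms of $\mathcal N_j(\rho)$ with $\rho\asymp T^j/X$. The two estimates that we need are these. Put $\eta_3=\eta_4=0.63$, and for $k\ge5$ let $\eta_k$ be as in Theorem \ref{thmk}.

\begin{proposition}\label{prop1}
For every $\varepsilon>0$ there is a $\kappa>0$ such that, uniformly for $T^{-\eta_k+\varepsilon}\le\rho\le T^{\kappa}$,
\[
\mathcal N_1(\rho)\gg\LL^{k^2-1}.
\]
\end{proposition}

\begin{proposition}\label{prop2}
Let $k=4$. Uniformly for $\frac12\le\rho\le T^{3/8}$ we have
\[
\mathcal N_2(\rho)\gg\LL^{15}.
\]
\end{proposition}

The proofs rest on six lemmas. The first collects some standard formulas.

\begin{lemma}\label{phase}
\textup{(i)} Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $t\asymp T$ and $1\le K\le k$,
\[
\zeta^K(s)=\sum_n\frac{d_K(n)}{n^s}\,\psi\Big(\frac n{T^{100k}}\Big)+O(T^{-20}).
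\]

\textup{(ii)} Let $w$ be smooth and supported in $[1,2]$, with each derivative $O(1)$. For $T/2\le y\le4T$,
\[
\frac1{2\pi}\int_{\mathbb R}\chi(s)^{-1}y^{-s}w\Big(\frac t{2\pi T}\Big)\,dt=e(-y)\,w\Big(\frac yT\Big)+O\Big(\frac1T\Big).
\]
For all other $y>0$ the integral is $O_A(y^{-1/2}T^{-A})$.

\textup{(iii)} Let $U$ be a fixed smooth function with $U(x)=0$ for $x\le0.39$ and $U(x)=1$ for $x\ge0.4$. For $t\asymp T$,
\[
\zeta(s)=\sum_n\frac{1-U(\ell(n))}{n^s}+\chi(s)\sum_m\frac{U(\ell(t/2\pi m))}{m^{1-s}}+O(T^{-1/2}).
\]
\end{lemma}

\begin{proof}
For (i), write the sum as a Mellin integral of $\zeta^K(s+z)$ and move the contour to $\operatorname{Re}z=-\frac14$. The pole at $z=1-s$ makes a negligible contribution.

By Stirling's formula $\chi(s)^{-1}=\exp(it\log\frac t{2\pi e}-\frac{i\pi}4)(1+O(1/t))$, and the last factor has an asymptotic expansion in powers of $1/t$. Now (ii) follows from stationary phase at $t=2\pi y$, and from repeated integration by parts when $y\notin[T/2,4T]$.

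For (iii), start from (i) with $K=1$. Split the part weighted by $U(\ell(n))$ smoothly into dyadic pieces and apply Poisson summation. The function $x^{-it}e(mx)$ is stationary only at $x=t/2\pi m$, so the terms other than those with $1\le m\ll T^{0.61}$ are negligible in total. By stationary phase each remaining $m$ contributes $\chi(s)m^{s-1}(U(\ell(t/2\pi m))+O(1/T))$.
\end{proof}

These formulas will turn $I_1(r)$ and $I_2(r)$ into sums of additive characters. For a rational number $\alpha$ with denominator $q$ in lowest terms, put
\[
e_0(\alpha)=\frac{\mu(q)}{\varphi(q)},\qquad E(\alpha)=e(-\alpha)-e_0(\alpha).
\]
Thus $e_0(\alpha)$ is the mean of $e(h\alpha)$ over the reduced residues $h$ modulo $q$, and
\begin{equation}\label{ram}
|e_0(n/u)|\le\frac{(n,u)}{\varphi(u)}.
\end{equation}
The main terms come from $e_0$. We deal with $E$ first.

\begin{lemma}\label{chars}
Let $k\ge5$ and $1\le Q\le N$. Let $w$ range over a family of smooth functions supported in $[\frac12,2]$, with each derivative uniformly bounded. Then
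\[
\sum_{u\le Q}\ \sup_{w}\max_{(b,u)=1}\Big|\sum_nd_k(n)E\Big(\frac{bn}u\Big)w\Big(\frac nN\Big)\Big|\ll N^{\frac12+\epsilon}Q^{\frac12+\frac1{2\eta_k}} .
\]
\end{lemma}

\begin{proof}
Put $d=(n,u)$, $n=dn'$ and $u=du'$. In terms of Gauss sums,
\[
E\Big(\frac{bn}u\Big)=\frac1{\varphi(u')}\sum_{\substack{\psi\bmod u'\\ \psi\ne\psi_0}}\tau(\overline\psi)\psi(-bn'),
\]
and $|\tau(\overline\psi)|\le\sqrt{u'}$. Let $\psi^*$ be the primitive character inducing $\psi$. The series $\sum_{n'}d_k(dn')\psi(n')(dn')^{-z}$ equals $d^{-z}L(z,\psi^*)^k$ times a product over $p\mid u$, which is holomorphic and $O(u^\epsilon)$ for $\operatorname{Re}z\ge\frac12$. By Mellin inversion on that line, the sum over $n$ is
\[
\ll N^{\frac12}u^{-\frac12+\epsilon}\sum_{f\mid u}\ \sideset{}{^*}\sum_{\psi\bmod f}\int_{\mathbb R}\frac{|L(\frac12+iy,\psi)|^k}{(1+|y|)^A}\,dy ,
\]
where the star restricts to primitive characters.

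The large sieve gives
\[
\sum_{f\le F}\ \sideset{}{^*}\sum_{\psi\bmod f}|L(\tfrac12+iy,\psi)|^8\ll F^{2+\epsilon}(1+|y|)^3
\]
(see \cite[Theorem 7.34]{IK}). Petrow and Young \cite{PY} have proved that $L(\frac12+iy,\psi)\ll(f(1+|y|))^{\frac16+\epsilon}$. Hence the sum of the $k$th powers is $\ll F^{2+\lambda+\epsilon}(1+|y|)^{O(1)}$, where $\lambda=\max(0,\frac{k-8}6)$. On the Lindel\"of hypothesis we may take $\lambda=0$. The sum of $u^{-1/2}$ over the multiples $u\le Q$ of $f$ is $O(Q^{1/2}/f)$, so the total is $\ll N^{\frac12+\epsilon}Q^{\frac32+\lambda}$. This is the claim, since $2+2\lambda=1/\eta_k$.
\end{proof}

For $k=3,4$ we need moduli larger than $N^{1/3}$, which this argument cannot reach even on the Lindel\"of hypothesis. We use cancellation in the sum over the modulus instead. Call a smooth function of positive variables \emph{flat} if each of its partial derivatives with respect to the logarithms of the variables is $O(1)$. In the next two lemmas $c,d,r,s$ are positive integers.

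\begin{lemma}\label{DI}
Let $C,D,N_0,R,S\ge\frac12$. Let $\beta_{n,r,s}$ be complex numbers supported on $1\le n\le N_0$, $R<r\le2R$, $S<s\le2S$. Let $g(c,d,r)$ be flat and supported on $C\le c\le2C$, $D\le d\le2D$. Then
\[
\sum_{\substack{c,d,n,r,s\\(rd,sc)=1}}\beta_{n,r,s}\,g(c,d,r)\,e\Big(\pm n\frac{\overline{rd}}{sc}\Big)\ll(CDN_0RS)^\epsilon\,\mathcal K\,\|\beta\|_2,
\]
where $\mathcal K^2=\mathcal K_1+(\mathcal K_1\mathcal K_2)^{1/2}+D^2N_0R$ and
\[
\mathcal K_1=CS(RS+N_0)(C+RD),\qquad \mathcal K_2=C^2DS\sqrt{(RS+N_0)R}.
\]
\end{lemma}

\begin{proof}
This is Theorem 12 of \cite{DI}, as sharpened by Drappeau, Pratt and Radziwi{\l}{\l} \cite[Proposition 6]{DPR}; take $q=1$ there. Their middle term equals $\mathcal K_1^{1-4\theta}\mathcal K_2^{4\theta}$, where $\theta=\frac7{64}$ is the exponent of Kim and Sarnak. As $4\theta\le\frac12$, this is at most $\mathcal K_1+(\mathcal K_1\mathcal K_2)^{1/2}$.
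\end{proof}

\begin{lemma}\label{five}
Let $M,N_1,\dots,N_4\ge\frac12$ and $N=N_1N_2N_3N_4$, and suppose that $M\le N^{0.39}$. Let $G$ be flat and supported in $[M,2M]\times\prod_i[N_i,2N_i]$. For all positive integers $a,b$,
\[
\sum_{m,n_1,\dots,n_4}G(m,n_1,\dots,n_4)\,E\Big(\frac{bn_1n_2n_3n_4}{am}\Big)\ll(ab)^{O(1)}N^{1-\frac1{125}} .
\]
\end{lemma}

\begin{proof}
We may suppose that $a,b\le N$ and $N_1\le N_2\le N_3\le N_4$. Then
\begin{equation}\label{order}
N_1\le N^{1/4},\qquad N_1N_2\le N^{1/2}.
\end{equation}
Write $A\lesssim B$ for $A\ll(ab)^{O(1)}N^\epsilon B$. Let $bn_1n_2/(am)=v/q$ in lowest terms. Poisson summation in $n_3$ and $n_4$ gives
\begin{multline}\label{poisson}
\sum_{n_3,n_4}G\,e\Big(-\frac{vn_3n_4}q\Big)=q\sum_{h_3,h_4\in\mathbb Z}e\Big(\frac{h_3h_4\overline v}q\Big)\\
\times\iint G(m,n_1,n_2,q\xi_3,q\xi_4)\,e(-h_3\xi_3-h_4\xi_4)\,d\xi_3\,d\xi_4 .
\end{multline}
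Averaging over the reduced residues $v$ gives the same identity with $e_0(vn_3n_4/q)$ and $e_0(h_3h_4/q)$ in place of the first two exponentials. When the identities are subtracted, the terms with $h_3h_4=0$ cancel. The integral is $O(N_3N_4/q^2)$, and by partial integration we may discard the terms with $|h_i|\gg N^\epsilon q/N_i$. By \eqref{ram}, the remaining terms containing $e_0$ contribute $\lesssim1$ for each $m,n_1,n_2$. Their total is $\lesssim MN_1N_2\le N^{0.89}$. It remains to sum the terms of \eqref{poisson} with $h_3h_4\ne0$ over $m,n_1,n_2$.

We first remove the common factors. Put
\[
g_0=(m,n_2),\quad g_1=\Big(\frac{n_2}{g_0},a\Big),\quad g_2=\Big(\frac m{g_0},bn_1\Big),\quad g_3=\Big(\frac a{g_1},\frac{bn_1}{g_2}\Big),
\]
and write $m=g_0g_2c'$, $n_2=g_0g_1d'$, $bn_1=g_2g_3r'$, $a=g_1g_3s'$. Then $v=r'd'$ and $q=s'c'$. For given $g_0,\dots,g_3$ with $(g_1,g_2)=1$, the coprimality conditions on the new variables are exactly
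\[
(r'd',s'c')=1,\qquad(c',g_1g_3)=1,\qquad(d',g_2g_3)=1 .
\]
Remove the last two by M\"obius inversion, writing $c'=f_1c$ with $f_1\mid g_1g_3$ and $d'=f_2d$ with $f_2\mid g_2g_3$. Set $s=f_1s'$ and $r=f_2r'$. Now $v=rd$ and $q=sc$, and the only arithmetic condition on $c$ and $d$ is $(rd,sc)=1$.

Fix $g_0$ and $g_2$, and put $g=g_0g_2$. There are $\lesssim1$ choices of $g_1,g_3,f_1,f_2$, and each determines $s\le a$. The variables $c,d,r$ have sizes
\[
C=\frac M{gf_1},\qquad D=\frac{N_2}{g_0g_1f_2},\qquad R=\frac{bN_1f_2}{g_2g_3},
\]
so that $R\lesssim N_1$ and $RD\lesssim N_1N_2/g$. We truncate at $|h_i|\le N^\epsilon sC/N_i$. Then $n=|h_3h_4|$ is at most
\[
N_0=\frac{N^{2\epsilon}(sC)^2}{N_3N_4}\lesssim\frac{M^2N_1N_2}{g^2N}.
\]
For fixed $\xi_3,\xi_4$ the function $(c/C)G(m,n_1,n_2,sc\xi_3,sc\xi_4)$ is flat in $c,d,r$. It vanishes unless $(\xi_3,\xi_4)$ lies in a fixed set of area $O(N_3N_4/(sC)^2)$. We apply Lemma \ref{DI} with
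\[
\beta_{n,r,s}=\sum_{h_3h_4=\pm n}e(-h_3\xi_3-h_4\xi_4)
\]
for those $r$ that occur. Since $\|\beta\|_2^2\lesssim N_0N_1$, the contribution of $g_0,g_2$ is
\begin{equation}\label{contrib}
\lesssim\frac{N_3N_4}{sC}(N_0N_1)^{1/2}\mathcal K\lesssim N\Big(\frac{\mathcal K^2}{NN_2}\Big)^{1/2}.
\end{equation}
By \eqref{order} and $M\le N^{0.39}$,
\begin{align*}
\frac{g^2\mathcal K_1}{NN_2}&\lesssim\frac{M(M+N_1N_2)}N\Big(\frac{N_1}{N_2}+\frac{M^2N_1}N\Big)\ll N^{-0.08},\\
\frac{g^2\mathcal K_2}{NN_2}&\lesssim\frac{M^2}N\Big(N_1^2+\frac{M^2N_1^2N_2}N\Big)^{1/2}\ll N^{0.045},\\
\frac{g^2D^2N_0R}{NN_2}&\lesssim\frac{M^2N_1^2N_2^2}{N^2}\le N^{-0.22}.
\end{align*}
Thus \eqref{contrib} is $\lesssim N^{1-0.00875}/(g_0g_2)$. Summing over $g_0,g_2\le2M$ completes the proof.
\end{proof}

We turn to the main terms. Call a function $G$ on $\mathbb R^n$ \emph{admissible} if, for some fixed $B$, it is supported in $[-B,B]^n$ and its partial derivatives of each order $i\ge0$ are bounded by $B^{i+1}(i!)^{4/3}$. This Gevrey class contains bump functions, and the Fourier transform of an admissible function is $\ll\exp(-|\xi|^{2/3})$.

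For $\mathbf x=(x_1,\dots,x_K)$ with positive entries let
\[
B_{\mathbf x}=\mathbf 1_{[0,x_1]}*\dots*\mathbf 1_{[0,x_K]}.
\]
A convolution of symmetric unimodal functions is symmetric and unimodal. Therefore
\begin{equation}\label{unimodal}
B_{\mathbf x}'(y)\ge0\qquad\text{for }y\le\tfrac12(x_1+\dots+x_K).
\end{equation}

\begin{lemma}\label{main}
Fix $K\ge3$, $\iota\in\{0,1\}$ and a smooth function $W$ with compact support in $(0,\infty)$, whose Mellin transform we denote by $\widetilde W$. Let $G$ be admissible on $\mathbb R^{K+1}$, and let $\frac12\le z\le2$ and $0<\nu\le1$. Let $a\le T^{1/100}$ be squarefree with
\begin{equation}\label{good}
\sum_{p\mid a}\ell(p)^{1/2}\le\nu ,
\end{equation}
and let $b\le T$ be coprime to $a$. Let $h(m)=\prod_{p\mid m}h(p)$, where $h(p)=0$ if $p\mid b$ and $1-\frac1p\le h(p)\le1$ otherwise. Then, writing $n=n_1\cdots n_K$, we have
\begin{multline*}
\sum_{m,n_1,\dots,n_K}\frac{h(m)}n\,e_0\Big(\frac n{am}\Big)W\Big(\frac n{m^\iota T^z}\Big)G\big(\ell(n_1),\dots,\ell(n_K),\ell(m)\big)\\
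=\mathfrak S\,\LL^{2K-2}\big(\widetilde W(0)J+O(\nu)+o(1)\big).
\end{multline*}
Here
\[
\mathfrak S\gg\frac{d_{K-1}(a)}a\Big(\frac{\varphi(ab)}{ab}\Big)^{2K},\qquad
J=\int G(\mathbf x,y)B'_{\mathbf x}(y)\,dx_2\cdots dx_K\,dy,
\]
the integral being over positive $x_1,\dots,x_K,y$ with $x_1+\dots+x_K=z+\iota y$. The estimates are uniform in $\nu,z,a,b,h$, and depend on $G$ only through $B$.
\end{lemma}

\begin{proof}
We expand $G$ into exponentials, as is done for smooth sieve weights in \cite[Appendix D]{GT}. When $\alpha_1,\dots,\alpha_K,\beta$ have positive real parts, the series
\[
\mathcal D(\boldsymbol\alpha,\beta)=\sum_{m,n_1,\dots,n_K}\frac{h(m)\,e_0(n/am)}{m^{\beta}\,n_1^{1+\alpha_1}\cdots n_K^{1+\alpha_K}}
\]
converges absolutely, by \eqref{ram}. Its Euler factor at $p$ is
\[
\sum_{f,g\ge0}\frac{h(p^f)}{p^{f\beta}}\,\frac{\sigma_g}{p^g}\,e_0(p^{g-f-v}).
\]
Here $p^v\,\|\,a$, and $\sigma_g$ is the complete symmetric polynomial of degree $g$ in the $p^{-\alpha_i}$. Note that $e_0(p^i)$ equals $1$ for $i\ge0$, equals $-1/(p-1)$ for $i=-1$, and vanishes for $i\le-2$.

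Suppose that all the real parts lie in $[-\frac1{10},\frac1{10}]$. For $p\nmid ab$ the Euler factor is $1+\sigma_1/p+(\sigma_1-1)p^{-1-\beta}+O(p^{-3/2})$. Hence
\begin{equation}\label{euler}
\mathcal D(\boldsymbol\alpha,\beta)=\frac{\mathcal P(\boldsymbol\alpha,\beta)}{\zeta(1+\beta)}\prod_{i=1}^K\zeta(1+\alpha_i)\zeta(1+\alpha_i+\beta),
\end{equation}
where $\mathcal P=\prod_p\mathcal P_p$ is holomorphic and $O(T^\epsilon)$ in this region, and $\mathcal P_p=1+O(p^{-3/2})$ for $p\nmid ab$.

Put $\mathfrak S=\mathcal P(\mathbf 0,0)$. We have
\[
\mathcal P_p(\mathbf 0,0)=\Big(1-\frac1p\Big)^{K-1}\sum_{f\ge0}h(p^f)\pi_{f+v},
\]
where $\pi_i$ is the mean of $e_0(n_1\cdots n_K/p^i)$ over all residues $n_1,\dots,n_K$ modulo $p^i$. In this mean $e_0$ may be replaced by $e$. Summing over $n_1$ then shows that $\pi_i$ is the probability that $p^i$ divides $n_2\cdots n_K$. So $\pi_i\ge0$, $\pi_0=1$ and $\pi_1\ge\frac{K-1}p(1-\frac1p)^{K-2}$. The lower bound for $\mathfrak S$ follows.

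Next we compare $\mathcal P$ with $\mathfrak S$. If the real parts are also $O(1/\log p)$, then $\mathcal P_p\ll1/p$ for $p\mid a$ and $\mathcal P_p=1+O(1/p)$ for $p\mid b$. Suppose that all the variables have real part $O(1/\LL)$ and modulus $O(\Xi/\LL)$, where $\Xi\ge1$. Cauchy's estimate for the derivatives gives
\[
\frac{\mathcal P_p}{\mathcal P_p(\mathbf 0,0)}-1\ll\theta_p\min(1,\Xi\ell(p))\le\theta_p(\Xi\ell(p))^{1/2},
\]
where $\theta_p$ is $1$ if $p\mid a$, is $p^{-1}$ if $p\mid b$, and is $p^{-3/2}$ otherwise. By \eqref{good} and the bound $\sum_{p\mid b}(\log p)/p\ll\log\LL$, we have $\sum_p\theta_p\ell(p)^{1/2}\le\nu+o(1)$. Consequently
\begin{equation}\label{ratio}
\mathcal P/\mathfrak S-1\ll(\nu+o(1))\exp(O(\Xi^{1/2})).
\end{equation}

By Fourier inversion applied to $G(\mathbf x,y)e^{x_1+\dots+x_K+y}$, we may write
\[
G(\mathbf x,y)=\int_{\mathbb R^{K+1}}\Gamma(\boldsymbol\xi)\,e^{-A_1x_1-\dots-A_Kx_K-A_0y}\,d\boldsymbol\xi,\qquad A_l=1+i\xi_l ,
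\]
with $\Gamma(\boldsymbol\xi)\ll\exp(-|\boldsymbol\xi|^{2/3})$. The sum in the lemma is the integral of $\Gamma(\boldsymbol\xi)$ against
\[
\frac1{2\pi i\LL}\int_{\operatorname{Re}w=0}\widetilde W\Big(\frac w\LL\Big)e^{zw}\,\mathcal D\Big(\frac{A_1+w}\LL,\dots,\frac{A_K+w}\LL,\frac{A_0-\iota w}\LL\Big)\,dw .
\]
Put $\Xi=2+2\max_l|\xi_l|$ and move the contour to $\operatorname{Re}w=-\LL/20$. The zeta-function in the denominator of \eqref{euler} stays in its half-plane of absolute convergence. The new line contributes $O(T^{-1/50}\Xi^{O(1)})$, and $T^{-1/50}=o(\mathfrak S)$.

All the poles that we cross lie inside the rectangle $-3\le\operatorname{Re}w\le0$, $|\operatorname{Im}w|\le\Xi$, at distance at least $1$ from its boundary $\mathcal C$. We write the sum of the residues as an integral around $\mathcal C$. By \eqref{ratio} and the decay of $\Gamma$, the range $\Xi>\LL^{1/2}$ contributes $o(\mathfrak S)$. In the remaining range we use \eqref{ratio}, the approximation $\widetilde W(w/\LL)=\widetilde W(0)+o(1)$, and the Laurent expansion of each zeta-function. After restoring the range $\Xi>\LL^{1/2}$, we obtain the formula of the lemma with $J$ replaced by
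\begin{equation}\label{Jint}
\int\Gamma(\boldsymbol\xi)\,\frac1{2\pi i}\oint_{\mathcal C}\frac{(A_0-\iota w)\,e^{zw}\,dw}{\prod_{l=1}^K(A_l+w)(A_l+A_0+(1-\iota)w)}\,d\boldsymbol\xi .
\end{equation}

The rational function here is $O(|w|^{-2})$ and $z>0$, so $\mathcal C$ may be opened out to the imaginary axis. The Laplace transform of $B'_{\mathbf x}(y)$ in $(\mathbf x,y)$ is $\beta/\prod_l\alpha_l(\alpha_l+\beta)$. So on that axis the rational function equals
\[
\int_{(0,\infty)^{K+1}} e^{-w(x_1+\dots+x_K-\iota y)}\,e^{-A_1x_1-\dots-A_Kx_K-A_0y}\,B'_{\mathbf x}(y)\,d\mathbf x\,dy .
\]
By Fourier inversion, the integration in $w$ restricts this to the hyperplane $x_1+\dots+x_K-\iota y=z$. The integration in $\boldsymbol\xi$ then restores $G$. Hence \eqref{Jint} equals $J$.
\end{proof}

The last lemma shows that the condition \eqref{good} costs only a constant factor.

\begin{lemma}\label{set}
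Fix positive integers $\lambda$ and $C$, and $0<\nu\le\frac1{100}$. There is a fixed $\mu\in(0,\nu]$ with the following property. If $Y=T^\mu$, and $\mathcal A$ is the set of squarefree $a\in(Y^{1/2},Y]$ that satisfy \eqref{good}, then
\[
\sum_{a\in\mathcal A}\frac{d_\lambda(a)}a\Big(\frac{\varphi(a)}a\Big)^C\gg\LL^\lambda .
\]
\end{lemma}

\begin{proof}
Without the condition \eqref{good}, Wirsing's theorem shows that the sum is asymptotic to $(\log Y)^\lambda$ times a positive constant depending only on $\lambda$ and $C$. The terms that violate \eqref{good} contribute at most
\[
\frac1\nu\sum_{p\le Y}\frac{\lambda\,\ell(p)^{1/2}}p\sum_{a\le Y}\frac{d_\lambda(a)}a\ll\frac{\mu^{1/2}}\nu(\log Y)^\lambda .
\]
It suffices to take $\mu$ small enough.
\end{proof}

In both of the following proofs we choose real numbers $\lambda_r$, supported on $\mathcal R(\rho)$, and use the inequality
\begin{equation}\label{CS}
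\Big|\sum_r\lambda_rI_j(r)\Big|^2\le\mathcal N_j(\rho)\sum_r\lambda_r^2 .
\end{equation}
We fix a non-zero smooth function $\Psi\ge0$ supported in $[1,\frac32]$, and put $W(y)=y\Phi(y)$.

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $\kappa$ be small in terms of $k$ and $\varepsilon$, and let $g\ge0$ be a non-zero admissible function supported in $[2\kappa,3\kappa]$. Let $\nu\le\kappa$ be small in terms of these choices. Take $\mathcal A$ from Lemma \ref{set} with $\lambda=(k-1)(k-2)$ and $C=2k+1$. Write $\rho=T^{-\omega}$, so that $-\kappa\le\omega\le\eta_k-\varepsilon$, and put $N=T^{1+\omega}$.

For a reduced fraction $r=b/u$ set
\[
\lambda_r=\frac{\Psi(r/\rho)}{\sqrt{bu}}\sum_{\substack{am=u\\a\in\mathcal A}}d_{k-2}(a)\,g(\ell(m)-\omega).
\]
If $\lambda_r\ne0$ then $u\le T^{\omega+4\kappa}$ and $T^{2\kappa}\le\rho u\le b\le2T^{4\kappa}$, so $r\in\mathcal R(\rho)$. Also
\begin{equation}\label{norm1}
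\sum_r\lambda_r^2\ll\sum_{u\le T}\frac{d_{k-1}(u)^2}u\ll\LL^{(k-1)^2}.
\end{equation}
Parts (i) and (ii) of Lemma \ref{phase} give
\[
\sqrt r\,I_1(r)=\sum_n\frac{d_k(n)}n\,e(-nr)\,W\Big(\frac{nr}T\Big)+O(T^{-1+\epsilon}).
\]
Therefore, up to $o(1)$, the sum $\sum_r\lambda_rI_1(r)$ equals
\begin{multline}\label{sum1}
\sum_{a\in\mathcal A}d_{k-2}(a)\sum_mg(\ell(m)-\omega)\sum_{(b,am)=1}\frac1b\,\Psi\Big(\frac b{\rho am}\Big)\\
\times\sum_n\frac{d_k(n)}n\,e\Big(-\frac{bn}{am}\Big)W\Big(\frac{bn}{amT}\Big).
\end{multline}
Only $n\in[N/2,2N]$ occur here. We split the exponential as $e_0+E$.

If $k\ge5$, Lemma \ref{chars} with $Q=T^{\omega+4\kappa}$ shows that $E$ contributes
\[
\ll N^{-\frac12+\epsilon}Q^{\frac12+\frac1{2\eta_k}}\ll T^{-\frac12+\frac\omega{2\eta_k}+O(\kappa)}=o(1).
\]
If $k\le4$, we fix $a$ and $b$ and remove the condition $(m,b)=1$ by M\"obius inversion, absorbing the resulting divisor of $b$ into $a$. We open $d_k(n)$ and split all the variables smoothly into dyadic ranges. When $k=3$ we add a fourth variable, with a weight that forces it to equal $1$. Since $\omega\le0.63$ we have $m\le T^{\omega+3\kappa}\le N^{0.39}$. So Lemma \ref{five} applies, and $E$ contributes $\ll T^{O(\kappa)}N^{-1/125}=o(1)$.

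In the other part, $e_0(bn/am)=e_0(n/am)$ does not depend on $b$. For $u=am$, M\"obius inversion gives
\[
\sum_{(b,u)=1}\frac1b\Psi\Big(\frac b{\rho u}\Big)W\Big(\frac{bn}{uT}\Big)=\frac{\varphi(u)}uW_1\Big(\frac nN\Big)+O(T^{-2\kappa+\epsilon}),
\]
where $W_1(y)=\int\Psi(v)W(vy)\,dv/v$. By \eqref{ram} the error term contributes $o(1)$ to \eqref{sum1}. Write $\varphi(am)/am=h(m)\varphi(a)/a$, where $h(p)=1$ for $p\mid a$ and $h(p)=1-\frac1p$ otherwise.

We now apply Lemma \ref{main} to the sum over $m$ and $n$, with the weight $W_1$ and with $K=k$, $\iota=0$, $b=1$, $z=1+\omega$. For $G$ we take $g(y-\omega)$ times an admissible function of $\mathbf x$ equal to $1$ on $[0,2]^k$. For $0<y<z$, the integral of $B_{\mathbf x}(y)$ over $x_1+\dots+x_k=z$ is $(y(z-y))^{k-1}/((k-1)!)^2$. Hence
\[
J=\int g(y-\omega)\frac{(y(z-y))^{k-2}(z-2y)}{(k-1)!\,(k-2)!}\,dy .
\]
On the support of the integrand $y\ge\kappa$ and $z-2y\ge\frac13$. So $J\gg1$, independently of $\nu$. As $\nu$ is small, we conclude that
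\[
\Big|\sum_r\lambda_rI_1(r)\Big|\gg\LL^{2k-2}\sum_{a\in\mathcal A}\frac{d_{k-2}(a)d_{k-1}(a)}a\Big(\frac{\varphi(a)}a\Big)^{2k+1}\gg\LL^{k(k-1)}.
\]
The proposition follows from \eqref{CS} and \eqref{norm1}, because $2k(k-1)-(k-1)^2=k^2-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $\nu$ be a small constant, and take $Y$ and $\mathcal A$ from Lemma \ref{set} with $\lambda=C=4$. Let $d^*(b)$ be the number of divisors of $b$ that are at most $Y^{1/4}$. For a reduced fraction $r=b/a$ with $a\in\mathcal A$ set
\[
\lambda_r=\Psi\Big(\frac r\rho\Big)\frac{d_2(a)d^*(b)}{\sqrt{ab}},
\]
and let $\lambda_r=0$ for all other $r$. These numbers are supported on $\mathcal R(\rho)$, and
\begin{equation}\label{norm2}
\sum_r\lambda_r^2\ll\LL^7,\qquad\sum_r\lambda_r\ll T^\epsilon Y\rho^{1/2}\ll T^{1/5}.
\end{equation}

We first transform $I_2(r)$ by applying the functional equation to one long variable. Fix $U$ as in Lemma \ref{phase}(iii), non-decreasing and with $U'$ admissible. Let $D=\sum_n(1-U(\ell(n)))n^{-s}$. With $\zeta=\zeta(s)$,
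\[
\zeta^4=D^4+(\zeta-D)(\zeta^3+\zeta^2D+\zeta D^2+D^3).
\]
Each term $n^{-s}$ of $D^4$ has $nr\ll T^{1.975}$. The function $\chi(s)^{-2}(nr)^{-it}$ then has no stationary point with $t\asymp T$, so $D^4$ makes a negligible contribution to $I_2(r)$.

We replace $\zeta-D$ using Lemma \ref{phase}(iii). The fourth moments of $\zeta$ and $D$ are $O(T^{1+\epsilon})$, so this changes $I_2(r)$ by $O(T^{-\frac12+\epsilon})$. Then we expand the last factor by part (i) of that lemma and integrate by part (ii). Only $m\ll T^{0.61}$ occur, and the error terms in (ii) contribute $O(T^{-1+\epsilon})$ for each $m$. Writing $n=n_1n_2n_3$, we arrive at
\begin{multline}\label{I2}
I_2(r)=\frac1{\sqrt r}\sum_{m,n_1,n_2,n_3}\frac1n\,e\Big(-\frac{nr}m\Big)W\Big(\frac{nr}{mT}\Big)\\
\times F\big(\ell(n_1),\ell(n_2),\ell(n_3)\big)\,U\Big(\ell\Big(\frac{nr}{m^2}\Big)\Big)+O(T^{-1/3}),
\end{multline}
where
\[
F(\mathbf x)=\sum_{i=0}^3\ \prod_{1\le l\le i}(1-U(x_l))\ge1 .
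\]
By \eqref{norm2} the error term contributes $o(1)$ to $\sum_r\lambda_rI_2(r)$. Once more we split the exponential as $e_0+E$.

In the part containing $E$, the numerator of $r$ supplies a fourth variable. Open $d^*(b)$ and remove the condition $(a,b)=1$ by M\"obius inversion. This gives $b=ff'n_4$, where $f\le Y^{1/4}$ is coprime to $a$, $f'\mid a$, and $n_4$ carries a smooth weight. Fix $a,f,f'$ and split $m,n_1,\dots,n_4$ smoothly into dyadic ranges. In the notation of Lemma \ref{five},
\[
M\ll T^{0.61},\qquad N\asymp\frac{aMT}{ff'}\gg MT^{0.99},
\]
so $M\le N^{0.39}$. The weight is $d_2(a)/(ff'N)$ times a flat function. Hence $E$ contributes $\ll Y^{O(1)}T^{-1/130}=o(1)$.

Now fix $r=b/a$ with $\lambda_r\ne0$, and consider the part of the sum in \eqref{I2} containing $e_0$. Put $b_1=(m,b)$, $b=b_1b_2$ and $m=b_1m'$. Then $(m',b_2)=1$ and $e_0(nr/m)=e_0(n/am')$. For each $b_1\mid b$ we apply Lemma \ref{main} with $K=3$, $\iota=1$, and $h$ the indicator function of the integers coprime to $b_2$. The other data are
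\[
z=1+\ell(b_1)-\ell(r)\in[0.62,1.02]
\]
and
\[
G(\mathbf x,y)=F(\mathbf x)\,U\big(x_1+x_2+x_3+\ell(r)-2\ell(b_1)-2y\big)\,G_0(\mathbf x,y),
\]
where $G_0\ge0$ is a fixed admissible function equal to $1$ on $[0,2]^4$. These functions $G$ are uniformly admissible.

On the hyperplane $x_1+x_2+x_3=z+y$, the argument of $U$ is $1-\ell(b_1)-y$. So $G$ vanishes there unless $y\le0.61$. In that case $y<z$, which means that $y<\frac12(x_1+x_2+x_3)$. By \eqref{unimodal}, the integrand of $J$ is therefore non-negative everywhere. On the part where $0.05\le y\le0.1$ and every $x_i\ge0.1$ we have $B_{\mathbf x}'(y)=y$. There we also have $G\ge1$, because $\ell(b_1)\le0.39$. Thus $J\gg1$, independently of $\nu$.

As $\nu$ is small, each of the $d_2(b)$ choices of $b_1$ contributes
\[
\gg\LL^4\,\frac{d_2(a)}a\Big(\frac{\varphi(ab)}{ab}\Big)^6 .
\]
So $e_0$ contributes $\gg\LL^4\Sigma_6$ to $\sum_r\lambda_rI_2(r)$, where
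\[
\Sigma_i=\sum_{a\in\mathcal A}\frac{d_4(a)}a\sum_{(b,a)=1}\frac{d_2(b)d^*(b)}b\,\Psi\Big(\frac b{\rho a}\Big)\Big(\frac{\varphi(ab)}{ab}\Big)^i .
\]

It remains to show that $\Sigma_6\gg\LL^7$. We have $\Sigma_0^2\le\Sigma_6\Sigma_{-6}$, and the usual upper bound for sums of multiplicative functions gives $\Sigma_{-6}\ll\LL^7$. So it is enough to prove $\Sigma_0\gg\LL^7$. Sorting pairs of divisors by their least common multiple, we see that
\[
d_2(b)d^*(b)\ge d^*(b)^2\ge\sum_{f\mid b,\ f\le Y^{1/4}}\mu^2(f)d_3(f).
\]
Let $f\le Y^{1/4}$ be coprime to $a$. Since $\rho a\ge\frac12Y^{1/2}$, the sum of $\Psi(b/\rho a)/b$ over the multiples $b$ of $f$ that are coprime to $a$ is $\gg\varphi(a)/(af)$. Moreover
\[
\sum_{\substack{f\le Y^{1/4}\\(f,a)=1}}\frac{\mu^2(f)d_3(f)}f\ge\prod_{p\mid a}\Big(1+\frac3p\Big)^{-1}\sum_{f\le Y^{1/4}}\frac{\mu^2(f)d_3(f)}f\gg\Big(\frac{\varphi(a)}a\Big)^3\LL^3 .
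\]
Lemma \ref{set} now gives $\Sigma_0\gg\LL^7$. Hence $|\sum_r\lambda_rI_2(r)|\gg\LL^{11}$, and the proposition follows from \eqref{CS} and \eqref{norm2}.
\end{proof}

\noindent\textbf{Remark.} With Selberg's exponent $\theta=\frac14$ in Lemma \ref{DI}, the proof of Lemma \ref{five} would need $M\le N^{\frac38-\epsilon}$. The two propositions could then approach $c=\frac85$ from either side, but would miss that point. The bound of Kim and Sarnak makes their ranges overlap.

\section{The proofs of Theorems \ref{thm34}, \ref{thmk} and \ref{thmRH}}

\begin{lemma}\label{bessel}
Let $1\le j\le k$ and $1\le H\le X^{1-\frac1k}$, and put $T=X/(10H)$. Let $V$ be either $V_k(X,H)$ or $V_k^*(X,H)$. Then
\[
\mathcal N_j\Big(\frac{3T^j}{5X}\Big)\ll\frac VH+1 .
\]
\end{lemma}

\begin{proof}
Put $\rho=3T^j/(5X)$, and let $\lambda_r$, for $r\in\mathcal R(\rho)$, be complex numbers with $\sum|\lambda_r|^2=1$. It is enough to show that $\sum_r\lambda_rI_j(r)\ll(V/H)^{1/2}+1$. Define
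\[
G(x)=\frac1{2\pi T}\int_{\mathbb R}\Phi\Big(\frac t{2\pi T}\Big)\chi(s)^{-j}\Big(\sum_r\lambda_rr^{-it}\Big)x^{-s}\,dt .
\]
If $r=b/u$ and $r'=b'/u'$ are distinct elements of $\mathcal R(\rho)$, then $|r/r'-1|\ge1/(ub')$ and $(ub')^2\le T^2r'/r$. So the numbers $\log r$ are $\gg1/T$ apart. Plancherel's theorem and the mean value theorem for well-spaced frequencies give
\begin{equation}\label{Gnorm}
\int_0^\infty|G(x)|^2\,dx\ll\frac1T .
\end{equation}

The phase of $\chi(s)^{-j}(rx)^{-it}$ has derivative $j\log(t/2\pi)-\log(rx)+O(1/T)$. On the support of $\Phi$ we have $1.11X\le(t/2\pi)^j/r\le1.85X$. Hence $G(x)\ll_Ax^{-1/2}T^{-A}$ outside $[1.1X,1.9X]$. Let $G_1(x)=G(x)\psi(x/X)$, where $\psi$ is smooth, supported in $[1.05,1.95]$ and equal to $1$ on $[1.1,1.9]$. By Lemma \ref{phase}(i),
\begin{equation}\label{pair}
\begin{split}
\sum_r\lambda_rI_j(r)&=\sum_nd_k(n)G_1(n)+O(1)\\
&=\int G_1(x)\,d\Delta_k(x)+O(1).
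\end{split}
\end{equation}
In the second step, the integral of $G_1$ against the smooth main term is negligible. This is seen by integrating by parts in $x$ for each fixed $t\asymp T$.

If $V=V_k$, put $v(x)=x$ and $H'=H$. If $V=V_k^*$, put $v(x)=X\log x$ and $H'=X\log(1+H/X)\sim H$. In the coordinate $v$ the short intervals have constant length $H'$, and $v'(x)\asymp1$ on $[X,2X]$. Regard $G_1$ as a function of $v$. For $X\le x\le2X$ and $t/2\pi T$ in the support of $\Phi$,
\[
0<\frac d{dv}\Big(\frac{t\log x}{2\pi}\Big)\le\frac1{9H}.
\]
By partial integration, the Fourier transform of $G_1$ has negligible $L^1$ norm on $|\xi|\ge1/(2H')$.

Fix a Schwartz function $\phi$ with $\widehat\phi\cdot\widehat{\mathbf 1}_{[0,1]}=1$ on $[-\frac12,\frac12]$, and let $g$ be the convolution of $G_1$ with $H'^{-2}\phi(v/H')$. Then $G_1(v)=\int_{v-H'}^vg$, with a negligible error. Also $\|g\|_2\ll H^{-1}T^{-1/2}$ by \eqref{Gnorm}. Since $X/H=10T$, the function $g$ is negligible outside $[v(X),v(2X)]$, and we may restrict it to that interval. The error in the formula for $G_1$ then vanishes unless $X\le x\le3X$.

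Insert this formula in \eqref{pair} and change the order of integration. Up to $O(1)$, we obtain the integral of $g(v)$ against the increment of $\Delta_k$ from $v$ to $v+H'$. By Cauchy--Schwarz this is
\[
\ll(XV)^{1/2}H^{-1}T^{-1/2}\ll(V/H)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm34} and \ref{thmk}]
We may suppose that $\varepsilon\le10^{-3}$. Put $T=X/(10H)$ and $X=T^{c_0}$, so that $c_0>1$, $c_0=c+o(1)$ and $\LL\asymp\log X$. Let $c_1=\min(c_0,k-c_0)$. In both theorems $c_1\ge\varepsilon/2$.

Take $j=i$ in Lemma \ref{bessel} if $c_1=c_0$, and take $j=k-i$ and use \eqref{symm} otherwise. We see that it suffices to find an $i$ with
\[
\mathcal N_i(\rho)\gg\LL^{k^2-1},
\]
where $\rho=\frac35T^{i-c_1}$ in the first case and $\rho=\frac{10}9T^{i-c_1}$ in the second. The value $i=0$ is allowed only in the second case. Let $\kappa$ be given by Proposition \ref{prop1}, with $\varepsilon/4$ in place of $\varepsilon$.

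Suppose that $c_1\le1-\kappa/2$. Then we are in the second case, and we take $i=0$. This is the diagonal range considered in \cite{Lester}. For $2/(3\rho)\le n\le1/\rho$, Lemma \ref{phase}(i) and partial integration give
\[
I_0(1/n)=\frac{d_k(n)}{\sqrt n}\int\Phi+O(T^{-10}).
\]
The sum of $d_k(n)^2/n$ over these $n$ is $\gg\LL^{k^2-1}$, as required.

If $1-\kappa/2<c_1\le1+\eta_k-\varepsilon/2$, we take $i=1$ and apply Proposition \ref{prop1}. This completes the proof of Theorem \ref{thmk}. It also settles $k=3$, for which $c_1\le\frac32$.

There remains $k=4$ with $1.629<c_1\le2$. Here we take $i=2$. Then $\frac12\le\rho\le T^{3/8}$, and Proposition \ref{prop2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRH}]
Only the upper bounds need to be proved. Let $\tau=\log(1+H/X)$ and
\[
f(u)=e^{-u/2}\big(\Delta_k(e^{u+\tau})-\Delta_k(e^u)\big).
\]
On the Riemann hypothesis $f\in L^2(\mathbb R)$, and its transform $\int f(u)e^{-itu}\,du$ is
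\[
\widehat f(t)=\zeta^k(s)\frac{e^{\tau s}-1}s\ll|\zeta(s)|^k\min\Big(\tau,\frac1{|t|}\Big)
\]
(see \cite[\S\S12.5, 13.4]{Titchmarsh}). Majorize the interval $[\log X,\log2X]$ by a multiple of a translated Fej\'er kernel, whose transform is supported in $[-1,1]$. This gives
\[
V_k^*(X,H)\ll X\int_{\log X}^{\log2X}f(u)^2\,du\ll X\int_{-1}^1\int_{\mathbb R}|\widehat f(t)\widehat f(t+y)|\,dt\,dy .
\]
By \cite[Theorem 1.1]{Curran}, for large $Z$ and $|y|\le1$,
\[
\int_Z^{2Z}|\zeta(s)\zeta(s+iy)|^k\,dt\ll Z(\log Z)^{k^2/2}\min\Big(\log Z,\frac1{|y|}\Big)^{k^2/2}.
\]
The integral of the right-hand side over $|y|\le1$ is $\ll Z(\log Z)^{k^2-1}$. Summing over powers $Z\ge2$ of two, we obtain
\[
V_k^*(X,H)\ll X\sum_Z\min\Big(\tau,\frac1Z\Big)^2Z(\log Z)^{k^2-1}\ll H(\log X)^{k^2-1}
\]
for $1\ll H\le X/2$.

We pass to $V_k$ by the device of Saffari and Vaughan \cite{SV}. Compare both $\Delta_k(x)$ and $\Delta_k(x+H)$ with $\Delta_k(x+w)$, and average over $2H\le w\le3H$. After a change of variables this yields
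\[
V_k(X,H)\ll\frac1H\int_{H/3X}^{3H/X}\int_X^{3X}\big(\Delta_k(x+\theta x)-\Delta_k(x)\big)^2\,dx\,d\theta .
\]
By the bound for $V_k^*$, the right-hand side is $\ll H(\log X)^{k^2-1}$.
\end{proof}

\end{document}
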